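# Vanishing Lyapunov Exponents and Subextensive Chaos in the Kuramoto Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the chaotic behavior of $N$ Kuramoto oscillators, taking the infinite-time limit first. At every coupling and for almost every initial condition, we bound the largest Lyapunov exponent (LLE) in terms of the temporal fluctuations of the order parameter. For Gaussian or uniform frequencies, the LLE vanishes as $N\to\infty$ whenever these fluctuations decay as a power of $N$, also in the partially synchronized regime. At the continuous transition no such condition is needed: the LLE of every trajectory tends to zero, so the positive value found there in simulations is a finite-size effect. We also prove that, at every coupling, the topological entropy and the typical sum of the positive exponents are at most polylogarithmic in $N$.

## Introduction

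In a system with long-range interactions each unit is driven by an average over all the others, and it is a basic question whether microscopic chaos survives when their number $N$ diverges. The Hamiltonian Mean Field (HMF) model and the Kuramoto model [1] are the standard testing grounds. In the HMF model the largest Lyapunov exponent has a maximum near the phase transition, where it follows the kinetic energy fluctuations [2]. Miritello, Pluchino and Rapisarda [3] simulated up to $5\times10^4$ Kuramoto oscillators and found a similar peak around the critical coupling $K_C$. They related it to the coexistence of locked and drifting oscillators, and reported that it appeared independent of $N$.

Below $K_C$, simulations and approximate theories indicate that the LLE decays as $1/N$ or $\ln N/N$ [4,5]. In the ordered phase of the HMF model, and in other globally coupled systems, numerical and heuristic arguments point instead to a positive limit [6,7]. For the critical and partially synchronized Kuramoto model we know of no rigorous bounds beyond the elementary ones, which are $O(1)$ for the LLE and $O(N)$ for the entropy.

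In this paper we prove three results. The first and main one is an inequality, valid at every coupling, which shows that an $N$-independent LLE is incompatible with an order parameter whose fluctuations decay as a power of $N$. We then consider the continuous transition, where we show without any dynamical assumption that the LLE vanishes. Finally we turn to the whole Lyapunov spectrum, and lower the entropy bound from $O(N)$ to $O(\ln^2N)$ for bounded frequencies.

## Fluctuations and chaos in the Kuramoto model

The model describes $N\ge2$ phases with natural frequencies $\omega_j$ and coupling $K>0$:
$$\dot\theta_j=\omega_j+\frac KN\sum_{k}\sin(\theta_k-\theta_j).\tag{1}$$
Put $z_j=e^{i\theta_j}$, let $H=Kre^{i\phi}=(K/N)\sum_jz_j$ be the mean field, and write $H\bar z_j=a_j+ib_j$. Then $\dot\theta_j=\omega_j+b_j$, and tangent vectors obey
$$\dot v_j=-a_jv_j+\mathrm{Im}(h\bar z_j),\qquad h=\frac{iK}N\sum_kz_kv_k.\tag{2}$$
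If $f^t$ denotes the flow, the LLE is $\lambda=\limsup_{t\to\infty}t^{-1}\ln\|Df^t\|$. One always has $\lambda\le2K$.

For distinct frequencies we define
$$\Lambda=K+\max_j|\omega_j|,\qquad\delta=\min_{j\ne k}|\omega_j-\omega_k|,\qquad Q=\lceil40\Lambda/\delta\rceil\ge10N.$$
If the frequencies are drawn independently from a bounded density $g$, then $\mathrm{Prob}(\delta<N^{-4})=O(N^{-2})$. Hence, almost surely, $\ln Q$ is of order $\ln N$ for all the distributions of ref. [3]. The same holds for equally spaced frequencies. Moreover $\Lambda=O(1)$ in the uniform and bounded Gaussian cases, and $\Lambda=O(\sqrt{\ln N})$ in the Gaussian one.

We measure the fluctuations along a trajectory by
$$\Phi^2=\inf_{\substack{0\le\rho\le K\\|\Omega|\le\Lambda}}\ \limsup_{t\to\infty}\frac1t\int_0^t\left[\frac{(|H|-\rho)^2}{\Lambda^2}+\frac{|\dot H-i\Omega H|^2}{\Lambda^4}\right]ds.\tag{3}$$
Thus $\Phi=0$ when $r$ is constant and $\phi$ rotates uniformly, as in Kuramoto's theory. Below, $C$ and $c$ are positive absolute constants which may change from line to line, and $|v|=\max_j|v_j|$.

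**Theorem 1.** *For any $N$, any $K$, any distinct frequencies and Lebesgue-almost every initial condition,*
$$\lambda\le C\Lambda\,\frac{\ln\ln Q}{\ln\dfrac1{\Phi+1/Q}}\qquad\text{whenever }\Phi+1/Q<1.\tag{4}$$

In particular, if $\Phi\le N^{-\alpha}$ for some $\alpha>0$, then $\lambda=O(\Lambda\ln\ln N/\ln N)\to0$ for all the distributions above.

The idea is that, in a nearly constant field, nearby trajectories separate quickly only when a locked oscillator leaves its repelling position. We show that this happens rarely, however large $N$ is. We then bound the stretching of curves by Yomdin's reparametrization method [8], which was applied to the exponents of almost every point in ref. [9]. Here all the constants must be controlled in $N$.

### Basic estimates

Suppose that
$$K+\max_j|\omega_j|\le1,\qquad\delta\ge10/Q,\qquad N\le Q,\tag{5}$$
with $Q$ larger than an absolute constant. On the complex strip $|\mathrm{Im}\,\theta|\le1$ the vector field is bounded by $4$ and its derivative by $8$. Therefore, for real $\theta$ and complex $v$,
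$$|f^t(\theta+v)-f^t(\theta)|\le e^{8t}|v|\quad\text{as long as }e^{8t}|v|\le1.\tag{6}$$
Also, real solutions extend holomorphically to $|\mathrm{Im}\,t|<1/4$ without leaving the strip. In particular $|\dot H|,|\ddot H|\le C$.

Let $A_j(t)=\int_0^ta_j$, $\psi_j=e^{(A_j+i\theta_j)/2}$ and $y_j=|\psi_j|^2$. Differentiation gives
$$2\dot\psi_j=i\omega_j\psi_j+H\bar\psi_j,\tag{7}$$
$$\ddot y_j=\big[|H|^2+\omega_jb_j+\mathrm{Re}(\dot H\bar z_j)\big]y_j.\tag{8}$$
Eq. (7) is the linear form of the well-known Möbius structure of the model [10]. For two solutions $\theta,\tilde\theta$, the addition formulas show that $S_j=\sin\frac12(\theta_j-\tilde\theta_j)$ satisfies
$$\big|\dot S_j+\tfrac12(a_j+\tilde a_j)S_j\big|\le|H-\tilde H|.\tag{9}$$

Set $\Delta=10\ln Q$. We call $[s,s']$ a *hump* of oscillator $j$ if the maximum of $A_j$ on it exceeds both end values by at least $\Delta$. During a hump the oscillator is first contracted and then expanded. To the hump we attach the unit vector of $L^2(\mathbb R)$
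$$u=\chi\psi_j/\|\chi\psi_j\|,\qquad\chi(t)=\min(1,t-s,s'-t)_+ .$$

**Lemma 1.** *Consider a family of humps inside a time interval of length $Q^2$, such that humps of the same oscillator do not overlap. Then $\sum_\alpha|u_\alpha(t)|^2\le C$ for all $t$.*

*Proof.* The operator $\mathcal D\psi=-2i\dot\psi+iH\bar\psi$ is symmetric for the real scalar product $(u,u')=\mathrm{Re}\int\bar uu'$, and (7) reads $\mathcal D\psi_j=\omega_j\psi_j$. Scale $\psi_j$ so that $\max y_j=1$ on the hump. Since $|a_j|\le1$, we have $\|\chi\psi_j\|\ge1$, and $y_j\le eQ^{-10}$ where $\dot\chi\neq0$. Hence
$$\|(\mathcal D-\omega_\alpha)u_\alpha\|\le5Q^{-5}.$$
By symmetry and (5), $|(u_\alpha,u_\beta)|\le Q^{-4}$ for humps of different oscillators. Distinct humps of one oscillator give orthogonal vectors. There are at most $Q^3$ humps, so the Gram matrix has norm at most $2$.

Now let $u=\sum c_\alpha u_\alpha$, with real coefficients and $\sum c_\alpha^2=1$. Then $\|u\|\le C$ and $\|\mathcal Du\|\le C$. It follows that $\|\dot u\|\le C$ and $|u(t)|^2\le2\|u\|\|\dot u\|\le C$. We conclude by choosing $c_\alpha$ proportional to $\mathrm{Re}\,u_\alpha(t)$ and then to $\mathrm{Im}\,u_\alpha(t)$. ∎

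### Proof of Theorem 1

Let $T=\lfloor(\Phi+1/Q)^{-1/12}\rfloor$, so that $Q\ge T^{12}$. We may assume that $T$ exceeds both $11\ln Q$ and a large absolute constant. Otherwise (4) follows from $\lambda\le2K$.

Choose $(\rho,\Omega)$ in a fixed countable dense set so that the upper limit in (3) is at most $T^{-24}$. It suffices to treat each of the countably many triples $(T,\rho,\Omega)$ separately. We pass to the frame rotating at frequency $\Omega$ and take $1/(2\Lambda)$ as the unit of time. Then (5) holds, and
$$q=\big||H|-\rho\big|+|\dot H|$$
has asymptotic mean square at most $T^{-24}$.

*Step 1: locked oscillators are rarely released.* Let $U=\{t:q(t)>T^{-6}\}$. Since $q$ is Lipschitz, each interval $[k,k+1]$ that meets $U$ contributes at least $cT^{-18}$ to $\int q^2$. Such intervals therefore have upper density at most $CT^{-6}$.

Call $j$ *locked* if $\rho^2-\omega_j^2\ge4/T^2$. In that case $\rho(\rho-|\omega_j|)\ge2/T^2$, and (8) gives
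$$\ddot y_j\ge T^{-2}y_j\ \text{ outside }U,\qquad\ddot y_j\ge-Cy_j\ \text{ on }U.\tag{10}$$

A *release* is a zero $t_0$ of $a_j$, with $j$ locked, at distance more than $T^2$ from $U$. By (10), on $|t-t_0|\le T^2$ there is no other zero of $a_j$, and
$$y_j(t)\ge y_j(t_0)\cosh\frac{t-t_0}T.$$
Since $\ln\cosh T\ge\Delta$, the interval between two consecutive releases of $j$ is a hump.

At the ends of this hump $\dot y_j=0$. Integrating (10) over it gives $\int_Uy_j\ge cT^{-2}\int y_j$. The cutoff $\chi$ removes only a fraction $O(Q^{-10})$ of $\int y_j$, so $\int_U|u|^2\ge cT^{-2}$.

Integrate Lemma 1 over $U$. It follows that a time interval $J$ of length $Q^2$ contains at most $N+CT^2|U\cap J|$ releases, counting all oscillators together. Releases thus have upper density at most $1/Q+CT^{-4}\le CT^{-4}$.

Divide time into windows $W=[lT,(l+1)T]$, and let $W^*$ be the $T^2$-neighborhood of $W$. Call $W$ *good* if $W^*$ contains no point of $U$ and no zero of any locked $a_j$, and *bad* otherwise. Each release, and each unit interval meeting $U$, spoils at most $CT$ windows. Hence for all large $n$ at most $Cn/T^2\le n/T$ of the first $n$ windows are bad.

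*Step 2: trajectories stay close in a good window.* Suppose that $W$ is good for two solutions, and that $|\theta-\tilde\theta|\le T^{-6}$ at its beginning. We claim that
$$|S_j|\le C/T\quad\text{on }W,\text{ for every }j.\tag{11}$$
Note that $|H-\tilde H|\le5T^{-4}$ on $W^*$, because both fields have derivative at most $T^{-6}$ there.

Let $j$ be unlocked. Freeze $H$ in (7) at $H_1=H(lT)$. The resulting generator $X$ satisfies $X^2=\frac14(|H_1|^2-\omega_j^2)\,\mathrm{Id}$, with $|H_1|^2-\omega_j^2\le5/T^2$. Thus $\|e^{tX}\|\le CT$ for $|t|\le T$. Since $|H-H_1|\le T^{-5}$ on $W$, Gronwall's inequality gives $e^{|A_j(t)-A_j(s)|}\le CT^2$ for $s,t\in W$, and likewise for $\tilde A_j$. By (9),
$$|S_j|\le CT^2\,(T^{-6}+T\cdot T^{-4})\le C/T.$$

Let $j$ be locked. On $W^*$ the function $a_j$ has no zero, and (10) reads $\dot a_j\ge T^{-2}-a_j^2$. Comparison with $T^{-1}\tanh(t/T)$ gives $|a_j|\ge1/(2T)$ at distance at least $T$ from the ends of $W^*$. The same holds for $\tilde a_j$. As $a_j$ and $\tilde a_j$ differ by at most $2T^{-6}$ at time $lT$, they have the same sign.

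If they are positive, we integrate (9) forward and get $|S_j|\le CT^{-3}$. If they are negative, we integrate it backward from time $lT+T^2$ and get $|S_j|\le e^{-(T-1)/2}+CT^{-3}$. This proves (11).

*Step 3: stretching of curves.* By a *curve* we mean a holomorphic map $\gamma$ from the disc $|x|<2$ to $\mathbb C^N$ which is real for real $x$. Its *size* is $\sup|\gamma(x)-\gamma(0)|$. Each subinterval of $[-1,1]$ defines a new curve, by affine rescaling onto $[-1,1]$. Put $\varepsilon=T^{-1/2}$. We use two facts.

(a) Cutting $[-1,1]$ into $\lceil CB\rceil$ equal parts divides the size by at least $B$, for $B\geq 1$. This is Cauchy's estimate.

(b) Suppose that $\gamma$ has size at most $1$, that $E\subset[-1,1]$, and that $\gamma(E)$ has diameter at most $C/T$. Then $E$ is covered by $C\ln^4Q$ intervals whose curves have size at most $\varepsilon$.

To prove (b), fix $x_0\in E$. The Taylor polynomial $P$ of $\gamma-\gamma(x_0)$ at $0$, of degree $k=\lceil C\ln T\rceil$, has error at most $1/T$ on $|x|\le3/2$. Let $p=2\lceil\ln Q\rceil$, so that $N^{1/p}\le2$. Then $E$ is contained in
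$$\Big\{x\in[-1,1]:\ \sum_jP_j(x)^p\le(C/T)^p\Big\}.$$
This set consists of at most $kp+1$ intervals $J$, and on each of them $|P|\le C/T$. Those reduced to a point are covered by sufficiently short intervals. For the others, Markov's polynomial inequality bounds the $i$-th derivative of $P$ on $J$ by $(2k^2/|J|)^iC/T$. Hence $|P|\le e^2C/T$ within complex distance $|J|/k^2$ of $J$. Cutting each $J$ into $k^2$ equal parts proves (b).

Start now from a segment $\gamma$ of size $\varepsilon$ parallel to a coordinate axis. Prescribe which of the first $n$ windows are bad, at most $n/T$ of them, and follow only the points with this pattern. We keep them covered by curves of size at most $\varepsilon$.

In a bad window we apply (6) and (a) after each unit of time. This multiplies the number of curves by at most $e^{CT}$.

At the start of a good window we use (a) to reduce all diameters to $T^{-6}$. We then advance in steps of at most $m=\lfloor(\ln T)/16\rfloor$ time units. After each step the size is at most $1$ by (6), and (11) allows us to apply (b). The number of curves is multiplied by at most $CT^6(C\ln^4Q)^{\lceil T/m\rceil}$ over the window.

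There are at most $2^n$ patterns. Let $E_n\subset[-1,1]$ be the set of points with at most $n/T$ bad windows among the first $n$. Each final curve has length at most $2$, so
$$\int_{E_n}|(f^{nT}\circ\gamma)'|\,dx\le2e^{\beta nT},\qquad\beta=C\,\frac{\ln\ln Q}{\ln T}.$$
By the Borel–Cantelli lemma, for almost every $x$ and all large $n$, either $x\notin E_n$ or the integrand is at most $n^2e^{\beta nT}$. Step 1 excludes the first alternative for the trajectories under consideration. Fubini's theorem, applied in each coordinate direction, gives $\lambda\le\beta$ for almost all of them. Restoring the time unit yields (4). ∎

### Comparison with previous results

Theorem 1 is a rigorous, one-sided counterpart of the link between chaos and fluctuations observed in the HMF model [2]. The simulations of Hong et al. [11] give a temporal variance of $r$ of order $1/N$ away from $K_C$, and about $N^{-0.6}$ at $K_C$. This supports a power-law decay of $\Phi$, although it tests only the first term of (3). Conversely, for the bounded distributions above, $\lambda\ge\lambda_0>0$ forces $\Phi\ge(\ln N)^{-C\Lambda/\lambda_0}$ for large $N$.

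The words "almost every" cannot be removed. Let $N\ge4$, $\sum\omega_j=0$ and $K\ge10\max|\omega_j|$. Set $s_j=-1$ for $\lfloor N/4\rfloor$ indices and $s_j=1$ for the others. The function
$$\frac KN\sum_js_j\sqrt{1-\omega_j^2/\rho^2}-\rho$$
changes sign on $[K/4,K]$. A root gives a fixed point with $\sin\theta_j=\omega_j/\rho$ and $\operatorname{sign}\cos\theta_j=s_j$, at which $\Phi=0$. The Jacobian there is $-\mathrm{diag}(a_j)$ plus the positive semidefinite matrix $(K/N)\cos(\theta_j-\theta_k)$. It therefore has at least $\lfloor N/4\rfloor$ eigenvalues larger than $K/5$.

## Chaos at the continuous phase transition

Near the critical point we can dispense with any condition on the trajectory. Let $g$ be even and non-increasing on $[0,\infty)$, with $g(0)<\infty$ and $g(0)-g(\omega)\ge c\omega^2$ for small $\omega$. This includes the Gaussian and all the bounded Gaussians of ref. [3]. As usual $K_C=2/(\pi g(0))$. The frequencies enter only through their discrepancy
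$$D=\sup_x\Big|\frac1N\#\{j:\omega_j\le x\}-\int_{-\infty}^xg\Big|,$$
which for independent samples is almost surely $O(\sqrt{\ln N/N})$. In this section we use the original time unit, and constants may depend on $g$.

**Theorem 2.** *For $K\le2K_C$ and every initial condition,*
$$\lambda\le C\big[(K-K_C)_+^{1/8}+D^{1/24}\big].\tag{12}$$

So the LLE tends to zero at $K_C$, and along any sequence of couplings converging to $K_C$. The bound is slow and does not conflict with the data of ref. [3], but it excludes a positive limit at the critical point.

*Proof.* Write $\langle c\rangle=N^{-1}\sum_jc_j$ and $\|c\|^2=\langle|c|^2\rangle$, and put
$$\kappa=(K-K_C)_+^{1/2}+D^{1/6},\qquad\mu=\kappa^{1/4}.$$
We must show that $\lambda\le C\mu$, and may assume that $\mu$ is small.

The Poisson kernel $P_\eta(x)=\eta/[\pi(x^2+\eta^2)]$ has total variation less than $1/\eta$. Hence
$$\langle P_\eta(x-\omega_j)\rangle\le(P_\eta*g)(x)+D/\eta.\tag{13}$$
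By rearrangement, $(P_\eta*g)(x)\le(P_\eta*g)(0)\le g(0)-c\eta$ for $\eta\le1$.

*Step 1: the mean field.* Each $z_j$ solves
$$\dot w=i\zeta w+\tfrac12(H-\bar Hw^2)$$
with $\zeta=\omega_j$. As in ref. [12], we let the frequency become complex, $\zeta=\omega-i\eta$ with $\eta\ge0$. Fix $t$ and solve backward from $w(t)=0$. The identity
$$-\frac d{ds}\ln(1-|w|^2)=\mathrm{Re}(\bar Hw)+\frac{2\eta|w|^2}{1-|w|^2}$$
shows that $|w|<1$ and that $\ell(\zeta)=-\int_0^t\mathrm{Re}(\bar Hw)\,ds$ is non-negative. The function $\ell$ is harmonic and bounded by $tR$, where $R^2=t^{-1}\int_0^t|H|^2$. It is therefore the Poisson integral of its boundary values.

For $\zeta=-i\eta$ and $\eta\to\infty$, variation of constants gives $\eta w\to-H/2$ boundedly on $[0,t)$. Consequently
$$\int_{\mathbb R}\ell=\lim_{\eta\to\infty}\pi\eta\,\ell(-i\eta)=\frac\pi2tR^2 .$$
This is the classical trace formula for the Zakharov–Shabat system [13].

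For $\zeta=\omega_j-i\eta$ we also have
$$\frac d{ds}\ln|z_j-w|^2=-a_j-\mathrm{Re}(\bar Hw)+\eta-\eta\frac{1-|w|^2}{|z_j-w|^2},$$
so that $A_j(t)\le\ell(\omega_j-i\eta)+\eta t+\ln4$. We average over $j$, using $\langle a\rangle=|H|^2/K$ and (13):
$$\frac{R^2}K\le\frac1t\int g\,(P_\eta*\ell)+\frac{\pi DR^2}{2\eta}+\eta+\frac{\ln4}t .$$
The function $t^{-1}P_\eta*\ell$ takes values in $[0,R]$ and has integral $\pi R^2/2$. The first term on the right is thus at most
$$R\int_{|\omega|<\pi R/4}g\le\frac{R^2}{K_C}-cR^4.$$
For $R>0$ we choose $\eta=R\sqrt D$ and obtain
$$cR^4\le C(K-K_C)_+R^2+CR\sqrt D+(\ln4)/t.$$
Hence $\limsup_{t\to\infty}R\le C\kappa$.

*Step 2: the second harmonic.* For $\eta\ge D$ and any $c\in\mathbb C^N$,
$$\int_0^\infty e^{-2\eta\tau}|\langle c\,e^{-i\omega\tau}\rangle|^2d\tau\le\frac{2\pi}{N^2}\sum_{j,k}c_j\bar c_kP_{2\eta}(\omega_j-\omega_k)\le C\|c\|^2,\tag{14}$$
where the last step uses (13). Define
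$$Z(t,\tau)=\langle z(t)^2e^{-i\omega\tau}\rangle,\qquad m(t)^2=\int_0^\infty e^{-2\mu\tau}|Z|^2d\tau.$$
We have $(\partial_t+2\partial_\tau)Z=\langle2ibz^2e^{-i\omega\tau}\rangle$, with $|b_j|\le|H|$. By integration by parts and (14), the bounded function
$$I(t)=\int_0^\infty(e^{-2D\tau}-e^{-2\mu\tau})|Z|^2d\tau$$
satisfies $\dot I\ge4\mu m^2-CD-C|H|$. The asymptotic time average of $m^2$ is therefore at most $C\kappa/\mu$.

*Step 3: tangent vectors.* A solution of (2) can be written as $v_j=\mathrm{Im}(\xi_j\bar z_j)$, where $\xi_j(0)=iz_j(0)v_j(0)$ and
$$\dot\xi_j=(i\omega_j-\bar Hz_j)\xi_j+h,\qquad h=\frac K2\langle\xi-z^2\bar\xi\rangle.$$
Multiply $\xi$ and $h$ by $e^{-\mu t}$, keeping the same letters. Split $\xi=x+y$, with
$$x_j=\int_0^te^{(i\omega_j-\mu)\tau}h(t-\tau)\,d\tau,\qquad\dot y_j=(i\omega_j-\mu-\bar Hz_j)y_j-\bar Hz_jx_j.$$
Then $h-\frac K2\langle x\rangle=G$, where
$$G=\frac K2\langle y-z^2\bar y\rangle-\frac K2\int_0^te^{-\mu\tau}Z(t,\tau)\,\bar h(t-\tau)\,d\tau.$$

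Let $E=\int_0^t|h|^2$ and $Y=\int_0^t|G|^2$. Plancherel's theorem, applied to $h$ cut off at time $t$, and (13) give
$$\frac K2\,\mathrm{Re}\int_0^t\bar h\langle x\rangle\le\frac{\pi K}2\Big(g(0)-c\mu+\frac D\mu\Big)E\le(1-c\mu)E.$$
Here we used $(K-K_C)_+\le\mu^8$ and $D\le\mu^{24}$. It follows that $E\le CY/\mu^2$. The dual of (14) gives $\|x\|^2\le CE$. Moreover
$$\dot Y\le C_1\|y\|^2+Cm^2E,\qquad\frac d{dt}\|y\|^2\le(2|H|-\mu)\|y\|^2+\frac{|H|^2}\mu\|x\|^2 .$$
Thus $V=Y+C_1\|y\|^2/\mu$ satisfies
$$\dot V\le C\Big(|H|+\frac{m^2}{\mu^2}+\frac{|H|^2}{\mu^4}\Big)V.$$
Finally $\|v\|^2\le Ce^{2\mu t}V/\mu^2$, so Steps 1 and 2 yield
$$\lambda\le\mu+C\Big(\kappa+\frac\kappa{\mu^3}+\frac{\kappa^2}{\mu^4}\Big)\le C\mu.\qquad∎$$

## Entropy and Lyapunov spectrum in the Kuramoto model

We return to arbitrary couplings, with absolute constants. Let $h_{\rm top}$ be the topological entropy of $f=f^1$, and let
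$$\Sigma^+=\limsup_{t\to\infty}\frac1t\ln\max_{0\le k\le N}\|\wedge^kDf^t\|$$
be the sum of the positive Lyapunov exponents. At the fixed point constructed above, $\Sigma^+$ is of order $N$. Ruelle's inequality alone therefore cannot give a subextensive bound on $h_{\rm top}$.

**Theorem 3.** *For any $N$, any $K$ and any distinct frequencies,*
$$h_{\rm top}\le C\Lambda\ln^2Q,$$
*and $\Sigma^+\le C\Lambda\ln^2Q$ for Lebesgue-almost every initial condition.*

This is $O(\ln^2N)$ for uniform or bounded Gaussian frequencies and $O(\ln^{5/2}N)$ for Gaussian ones. It also bounds the Kolmogorov–Sinai entropy of every invariant measure. Neither unimodality of $g$ nor stationarity of the mean field is assumed.

The second assertion follows from the first. Kozlovski [14] proved that, for a $C^\infty$ map of a compact manifold,
$$h_{\rm top}=\lim_{n\to\infty}\frac1n\ln\int\max_k\|\wedge^kDf^n\|\,d\theta .$$
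Markov's inequality and the Borel–Cantelli lemma then give $\Sigma^+\le h_{\rm top}$ almost everywhere.

For the first assertion we set $\Lambda=1$ and enlarge $Q$ if necessary, so that (5) holds. We will describe the orbits with only $O(\ln Q)$ parameters per unit time, and then count them algebraically.

Given an orbit $\theta^*$ on $[0,n]$, we represent nearby orbits by $v=(v_0,\dots,v_n)\in\mathbb R^d$, where $v_k=\theta(k)-\theta^*(k)\in\mathbb R^N$ and $d=N(n+1)$. They are the zeros of
$$F(v)_k=v_{k+1}-f(\theta^*(k)+v_k)+f(\theta^*(k)),\qquad0\le k<n.$$

**Lemma 2.** *Let $\Psi$ be a holomorphic map from $\{|u|<2\}\subset\mathbb C^M$ to $\{|v|\le e^{-9}\}\subset\mathbb C^d$, real for real $u$. For $s\ge1$, the zeros of $F$ in $\Psi([-1,1]^M)$ can be covered by $L$ cubes of side $e^{-s}$, with*
$$\ln L\le CN(s+\ln d)+CM\ln(M+d+s).$$

The proof adapts Warren's method of counting sign patterns [15]. It uses Milnor's theorem [16]: a subset of $\mathbb R^M$ defined by non-strict polynomial inequalities, whose degrees sum to $b$, has at most $(2+b)^M$ connected components.

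*Proof.* Let $P$ and $R$ be the Taylor polynomials of degree $k$ of $\Psi$ and $F\circ\Psi$. Both maps are bounded by $1$, so on $[-1,1]^M$ the errors are at most $\eta=2^{-k}$. All the relevant parameters belong to
$$\Gamma=\{u\in[-1,1]^M:|R(u)|\le\eta\}.$$
On $\Gamma$ we have $|F\circ\Psi|\le2\eta$. By (6), knowing the time-zero block of $\Psi(u)$ within $\eta$ then determines all of $\Psi(u)$ within $Ce^{8n}\eta$. So $P(\Gamma)$ is covered by $(3/\eta)^N$ cubes of side $Ce^{8n}\eta$.

Take a grid of coordinate hyperplanes with mesh $e^{-s}/2$, shifted at random. The probability that one of those cubes is cut in $N+1$ different directions is at most
$$(3/\eta)^N\,(Cde^{8n+s}\eta)^{N+1}.$$
This is less than $1$ for $k=\lceil CN(n+s+\ln d)\rceil$. We can thus fix the grid so that no point of $P(\Gamma)$ lies on more than $N$ hyperplanes.

For each closed cell $\mathcal C$ meeting $P(\Gamma)$, choose a point of $\mathcal C\cap P(\Gamma)$ on as many hyperplanes as possible. Let $I$ be the set of these hyperplanes, and let $\Gamma_I$ be the part of $\Gamma$ mapped by $P$ into their intersection. The set $\Gamma_I\cap P^{-1}(\mathcal C)$ is closed in $\Gamma_I$. By maximality its image meets no further hyperplane, so it is also open. It therefore contains a connected component of $\Gamma_I$.

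A given component arises in this way from at most $2^N$ cells. There are at most $(Cde^s)^N$ sets $I$. By Milnor's theorem each $\Gamma_I$ has at most $(2+2M+2kd)^M$ components. We multiply these three numbers and enlarge each cell by $\eta$. ∎

*Proof of Theorem 3.* In the first three steps we take $n=Q^2$.

*Step 1: forward and backward pieces.* An interval is *forward* for oscillator $j$ if $A_j(t)-A_j(s)\ge-\Delta$ for all $s\le t$ in it. It is *backward* if $A_j(t)-A_j(s)\le\Delta$ for all such $s,t$. In the corresponding direction of time, the equation $\dot x=-a_jx$ amplifies by at most $e^\Delta=Q^{10}$.

For each $j$ we cut $[0,n]$ at integer times, from left to right, into the longest possible pieces of either kind. Two consecutive pieces contain both a rise and a fall of $A_j$ larger than $\Delta$. Four consecutive pieces thus contain a rise followed by a fall, hence a hump. Integrating Lemma 1 over $[0,n]$ shows that there are at most $Cn$ such humps. All the oscillators together therefore have at most $Cn+3N\le Cn$ pieces.

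*Step 2: types of orbits.* Let $p=\lceil63\log_2Q\rceil$. If $G$ is holomorphic and bounded by $B$ on $|t-t_0|<1/4$, and $c_i=4^{-i}G^{(i)}(t_0)/i!$, then
$$|G(t)|\le2\max_{i<p}|c_i|+2BQ^{-63}\quad\text{for }|t-t_0|\le1/8.\tag{15}$$
The *type* of an orbit consists of the following data, with real numbers rounded to precision $Q^{-63}$:

- the pieces and their directions;
- each phase $\theta_j$ at the ends of its own pieces;
- the coefficients $c_0,\dots,c_{p-1}$ of the analytic functions $\mathrm{Re}\,H$ and $\mathrm{Im}\,H$ at every $t_0\in\frac14\mathbb Z\cap[0,n]$.

There are at most $\exp(Cn\ln^2Q)$ types. For two orbits of the same type, (15) gives $|H-\tilde H|\le CQ^{-63}$. Integrating (9) along each piece in its own direction gives $|S_j|\le CnQ^{10}Q^{-63}$. The two orbits thus stay within $Q^{-50}$ of each other.

*Step 3: parameters within a type.* Fix an orbit $\theta^*$ of the given type, and write $F=\mathcal A+\mathcal N$ with $\mathcal A=DF(0)$. For any $v\in\mathbb R^d$, solve (2) along $\theta^*$ on each $[k,k+1]$, starting from $v_k$. The resulting function has jumps $(\mathcal Av)_k$.

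Let $\mathcal Pv$ list the entries of $v$ at the ends of the corresponding pieces. Let it also list the first $p$ coefficients of $\mathrm{Re}\,h$ and $\mathrm{Im}\,h$ at the five quarter-integer points of each $[k,k+1]$. The map $\mathcal P$ is linear, has norm at most $C$, and has $M\le Cn\ln Q$ components.

By (15), $\sup|h|\le C|\mathcal Pv|+CQ^{-63}|v|$. Integrating (2) along each piece gives
$$|v|\le Q^{10}\big(|\mathcal Pv|+n\sup|h|+n|\mathcal Av|\big).$$
Hence $|v|\le CQ^{12}(|\mathcal Av|+|\mathcal Pv|)$. All dimensions involved are at most $CQ^3$. The pseudo-inverse $\mathcal B$ of $(\mathcal A,\mathcal P)$ is therefore a left inverse whose norm, for the maximum norms, is at most $Q^{16}$.

For complex $|u|<2$, consider the map
$$v\mapsto\mathcal B\big(-\mathcal N(v),\,Q^{-49}u\big).$$
By (6) and Cauchy's estimates, $|\mathcal N(v)|\le C|v|^2$ and $\|D\mathcal N(v)\|\le C|v|$ for small $v$. The map is thus a contraction of the complex ball $|v|\le Q^{-32}$. Its fixed point $\Psi(u)$ is holomorphic in $u$ and real for real $u$. Every orbit $v$ of our type equals $\Psi(u)$, with $u=Q^{49}\mathcal Pv\in[-1,1]^M$.

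Lemma 2 with $s=Q$ now covers each type by $\exp(Cn\ln^2Q)$ cubes of side $e^{-Q}$. A bound of the same form holds for all types together.

*Step 4: finer scales.* Consider the least number of sets of diameter at most $e^{-s}$ needed to cover the torus in the metric $\max_{0\le k\le t}\mathrm{dist}(f^k\theta,f^k\tilde\theta)$. Let $\mathsf h(s)$ be its exponential growth rate in $t$, so that $h_{\rm top}=\lim_{s\to\infty}\mathsf h(s)$. These covering numbers are submultiplicative in $t$. Step 3 therefore gives $\mathsf h(Q)\le C\ln^2Q$.

Let now $s\ge Q$ be an integer, and take $n=s^2$ and $m=\lfloor s/16\rfloor$. Orbits within $e^{-s}$ of a reference orbit on $[0,n]$ are described by the $M\le CNs$ parameters
$$u=e^s(v_0,v_m,v_{2m},\dots).$$
Define $\Psi(u)$ by filling in the intermediate times with the flow. By (6), $|\Psi|\le2e^{-s/2}$ for $|u|<2$. Lemma 2 covers these orbits by $\exp(CNs\ln s)$ cubes of side $e^{-2s}$. Doing this in each successive block of length $n$ gives
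$$\mathsf h(2s)\le\mathsf h(s)+CN\,\frac{\ln s}s.$$
Summing over $s=Q,2Q,4Q,\dots$ and using $N\le Q$, we find $h_{\rm top}\le C\ln^2Q+C\ln Q$. ∎

The rate $\ln s/s$ in the last step is known for analytic maps in a fixed dimension [17]. We derived it because the explicit factor $N$ is needed.

Theorem 3 implies that the $k$-th exponent of a typical trajectory is at most $C\Lambda\ln^2Q/k$. Only polylogarithmically many exponents can therefore exceed any fixed positive level. This is a rigorous analogue of the subextensive bands described by Takeuchi et al. [7] for identical units. It is also compatible with the phase chaos of ref. [4], where many exponents are positive but each is small.

## Conclusions

We have obtained rigorous bounds on chaos in large Kuramoto systems, with the infinite-time limit taken first. At every coupling the typical LLE is controlled by the fluctuations of the order parameter, so the coexistence of locked and drifting oscillators is not enough to keep it positive as $N\to\infty$. At the continuous transition the LLE of every trajectory tends to zero. The entropy is at most polylogarithmic in $N$ throughout the phase diagram of ref. [3].

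Theorems 2 and 3 require no assumption on the dynamics. To deduce $\lambda\to0$ from Theorem 1 at a fixed $K>K_C$, or at the abrupt transition of the uniform distribution, one also needs the decay of $\Phi$. We have not proved this decay, which belongs to the long-standing problem of justifying Kuramoto's theory for finite $N$ and infinite times [1]. We do not claim that our rates are optimal.
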